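\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\lbrace\!\lbrace t\rbrace\!\rbrace}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\title{Tropical Toric Maximum Likelihood Estimation by Row Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

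\begin{document}
\maketitle

\begin{abstract}
Boniface, Devriendt and Ho\c{s}ten showed that the tropical affine space of a toric maximum likelihood problem contains a cone with an explicit vertex for each basis of the model matrix. We give a short proof of this theorem that uses only row reduction, the ultrametric inequality and convexity. The same row reduction yields their description of the tropical critical points by a regular triangulation, without tropical intersection theory.
\end{abstract}

\section{Introduction}\label{section: introduction}
A toric model in algebraic statistics is a family of discrete distributions parametrized by monomials. The exponents are the columns $a_1,\dots,a_n$ of a matrix $A\in\Z^{k\times n}$. We assume that these columns generate $\Z^k$ and that $(1,\dots,1)$ lies in the row span $\row(A)$. To describe data whose entries have different orders of magnitude, one works over the field $K=\CP$ of Puiseux series, where the valuation $\val$ records the lowest exponent of $t$. Coefficients $c\in(K^*)^n$ with $\val(c)=0$ and a data vector $u\in(K^*)^n$ determine a scaled toric variety and an affine space,
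$$
cX_A=\big\{(c_1\theta^{a_1},\dots,c_n\theta^{a_n}) : \theta\in(K^*)^k\big\}
\quad\text{and}\quad
Y_{A,u}=\big\{y\in(K^*)^n : Ay=Au\big\}.
$$
Birch's theorem \cite[Ch.~7]{Sullivant} identifies $cX_A\cap Y_{A,u}$ with the set of \emph{critical points} of the likelihood function. Their valuations are the \emph{tropical critical points}, and the \emph{multiplicity} of such a point counts the critical points above it. One would like to read these off from $w=\val(u)$.

This question was posed by Agostini et al.\ \cite{Agostini}, who treated linear models. Toric models were taken up by Boniface, Devriendt and Ho\c{s}ten \cite{BDH}. Their central object is the \emph{tropical affine space} $L_{A,u}$, the Euclidean closure of $\val(Y_{A,u})$ in $\R^n$. The running example of their paper already shows the idea of our proof.

\begin{example}[Two independent binary variables]\label{example: square}
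Let
$$
A=\begin{pmatrix}1&1&1&1\\0&1&0&1\\0&0&1&1\end{pmatrix}
\quad\text{and}\quad u=(1,t^2,t,t^4).
$$
Solving $Ay=Au$ for the first three coordinates gives
$$
y_1=(1-t^4)+y_4,\qquad y_2=(t^2+t^4)-y_4,\qquad y_3=(t+t^4)-y_4.
$$
The three series in parentheses have valuations $0,2,1$, and each of these is a minimum of entries of $w$. As long as $\val(y_4)$ exceeds their maximum, $y_4$ does not affect the valuations of $y_1,y_2,y_3$. So $L_{A,u}$ contains the ray from $(0,2,1,2)$ in direction $e_4$. The ray cannot be extended backwards, because $\val(y_4)<2$ forces $\val(y_2)<2$.
\end{example}

Let $M(A)$ be the set of \emph{bases} of $A$, that is, the $k$-subsets $\tau\subseteq[n]$ whose columns form an invertible matrix $A_\tau$. We write $e_i$ for the standard basis vectors and $\pos$ for the nonnegative span. The main structural theorem of \cite{BDH} is the following; genericity is made precise in Section~\ref{section: equations}.

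\begin{restatable}{theorem}{Cones}\label{theorem: cones}
\textup{\cite[Theorem 4]{BDH}} Let $u$ be generic and $\tau\in M(A)$. Define $w^{(\tau)}\in\R^n$ by
\begin{align*}
w^{(\tau)}_j&=\min\big(\{w_j\}\cup\{w_i : i\notin\tau,\ \tau-j+i\in M(A)\}\big)&&\text{for } j\in\tau,\\
w^{(\tau)}_i&=\max\{w^{(\tau)}_j : j\in\tau,\ \tau-j+i\in M(A)\}&&\text{for } i\notin\tau.
\end{align*}
Then the cone $C_\tau=w^{(\tau)}+\pos(e_i\mid i\notin\tau)$ lies in $L_{A,u}$, and $w^{(\tau)}$ is a vertex of $L_{A,u}$.
\end{restatable}

The proof in \cite{BDH}, which is the only earlier one we know, homogenizes $L_{A,u}$, computes its matroid and tropical Pl\"ucker vector, and passes to the dual matroid subdivision. This leaves one inequality for each basis of the homogenized matroid, and two lemmas reduce these inequalities by symmetric basis exchanges \cite[Lemmas 24 and 25]{BDH}. We need none of these steps. We argue as in Example~\ref{example: square}, directly from the definition of $L_{A,u}$, and find that $w^{(\tau)}$ is a vertex of \emph{every} polyhedral complex with support $L_{A,u}$.

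The idea of studying a tropical linear space through the fundamental circuits of one basis is due to Feichtner and Sturmfels \cite[Theorem 4.2]{FS} and Rinc\'on \cite{Rincon}, and this is the earlier work closest to our argument. After homogenization, the inclusion $C_\tau\subseteq L_{A,u}$ can also be extracted from Rinc\'on's parametrization of local tropical linear spaces \cite[Theorem 2.6]{Rincon}. That result rests on valuated circuit elimination and the tropical Pl\"ucker relations, and we do not use it.

Theorem~\ref{theorem: cones} is applied in \cite{BDH} to locate tropical critical points. Let $\Delta_\omega$ be the regular subdivision of $Q_A=\conv(a_1,\dots,a_n)$ with heights $\omega\in\R^n$. For a basis $\tau$, put
$$
\hat q(\tau)=A^T(A_\tau^T)^{-1}w^{(\tau)}_\tau\quad\text{and}\quad\vol_A(\tau)=|\det(A_\tau)|.
$$

\begin{restatable}{theorem}{Critical}\label{theorem: critical}
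\textup{\cite[Theorem 6]{BDH}} Let $u$ be generic and let $\Delta$ be a regular triangulation of $Q_A$. Suppose that each maximal cell $\tau$ of $\Delta$ is contained in a cell of $\Delta_{-w^{(\tau)}}$. Then, for generic $c$, the multiset of tropical critical points consists of $\vol_A(\tau)$ copies of $\hat q(\tau)$ for each maximal cell $\tau$ of $\Delta$.
\end{restatable}

The original proof combines Theorem~\ref{theorem: cones} with the theory of stable intersections. We construct the critical points directly from the row reduced equations, by the polyhedral homotopy of Huber and Sturmfels \cite{HS}. The plan of deforming along the heights of $\Delta$ and ending with a volume count is that of \cite{BDH}. For tropical root counts of more general systems of this kind, see Feliu et al.\ \cite{Feliu}.

\medskip
\noindent\textbf{Organization.}
Section~\ref{section: equations} sets up the row reduction. Theorem~\ref{theorem: cones} is proved in Section~\ref{section: cones} and Theorem~\ref{theorem: critical} in Section~\ref{section: critical}. The two proofs are independent of each other, and neither uses a result of \cite{BDH}.

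\section{The row reduced likelihood equations}\label{section: equations}
Fix $\tau\in M(A)$ and let $\sigma=[n]\setminus\tau$. For $i\in\sigma$, write $a_i=\sum_{j\in\tau}m_{ji}a_j$ with $m_{ji}\in\Q$. The set $\tau-j+i$ is a basis exactly when $m_{ji}\neq0$. In that case we write $i\sim j$, and we have $\val(m_{ji})=0$. No column of $A$ is zero, so each $i\in\sigma$ satisfies $i\sim j$ for some $j\in\tau$. Multiplication by $A_\tau^{-1}$ turns $Ay=Au$ into
\begin{equation}\label{eq: reduced}
y_j+\sum_{i\,:\,i\sim j}m_{ji}\,y_i=b_j\quad(j\in\tau),
\qquad\text{where}\quad b_j=u_j+\sum_{i\,:\,i\sim j}m_{ji}\,u_i.
\end{equation}

\begin{definition}\label{definition: generic}
The data vector $u$ is \emph{generic} if, for all $\tau$ and $j\in\tau$, the terms of lowest order in the sum $b_j$ do not cancel.
\end{definition}

For fixed $w$, this asks that the leading coefficients of $u$ avoid finitely many hyperplanes. It is the condition imposed in \cite[Proposition 22]{BDH}, since the determinants expanded there are the $b_j$ up to nonzero constant factors. For generic $u$, the definition of $v:=w^{(\tau)}\in\Q^n$ becomes
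\begin{equation}\label{eq: vertex}
v_j=\val(b_j)\quad(j\in\tau),\qquad\qquad v_i=\max\{v_j : i\sim j\}\quad(i\in\sigma).
\end{equation}
We denote the leading coefficient of $b_j$ by $\beta_j\in\C^*$.

\section{Cones in tropical affine spaces}\label{section: cones}
The only property of the valuation that we need is this: if a single term of a sum has least valuation, then the sum has that valuation, and in particular is nonzero.

\Cones*
\begin{proof}
The relative interior of $C_\tau$ is $H\cap U$, where
$$
H=\{x\in\R^n : x_j=v_j\text{ for all }j\in\tau\},\qquad
U=\{x\in\R^n : x_i>v_i\text{ for all }i\in\sigma\}.
$$

\noindent\textbf{The cone.} Choose any $y_i\in K^*$ with $\val(y_i)>v_i$ for $i\in\sigma$, and solve \eqref{eq: reduced} for the $y_j$. If $i\sim j$, then $\val(m_{ji}y_i)>v_i\geq\val(b_j)$ by \eqref{eq: vertex}. Hence $\val(y_j)=v_j$ for all $j\in\tau$. This shows that $\val(Y_{A,u})\cap U=H\cap U\cap\Q^n$. Since $U$ is open, we get
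\begin{equation}\label{eq: local}
L_{A,u}\cap U=H\cap U,
\end{equation}
and since $L_{A,u}$ is closed, it contains $C_\tau$.

\smallskip
\noindent\textbf{The vertex.} Take any polyhedral complex with support $L_{A,u}$. The finitely many closed cells that meet $C_\tau$ in dimension $n-k$ cover a dense subset of $C_\tau$, hence all of it. Let $P$ be one of them that contains $v$. It suffices to show $P\subseteq C_\tau$, for then the apex $v$ of $C_\tau$ is a vertex of $P$.

The set $P\cap U$ is nonempty and open in $P$, and it lies in $H$ by \eqref{eq: local}. So $P$ is a full-dimensional polyhedron in $H$, and the points $x\in P$ whose coordinates $(x_i)_{i\in\sigma}$ are pairwise distinct are dense in $P$. Suppose that such a point is not in $C_\tau$. By \eqref{eq: vertex}, there is a pair $i\sim j$ with $x_i<v_j$, and we have $v_j=x_j=\val(b_j)$. Whenever $\val(y)$ is close to $x$, the $j$th equation in \eqref{eq: reduced} therefore has a single term of least valuation, and so it fails. This contradicts $x\in L_{A,u}$. Hence $P\subseteq C_\tau$.
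\end{proof}

\begin{remark}
For the particular complex used in \cite{BDH}, the cone $C_\tau$ is itself a cell. Indeed, the homogenization of $Y_{A,u}$ is spanned by the rows
$$
e_i-\sum_{j\in\tau}m_{ji}e_j\quad(i\in\sigma)\qquad\text{and}\qquad e_{n+1}+\sum_{j\in\tau}b_je_j.
$$
By definition of that complex, the cell of $x\in L_{A,u}\cap\Q^n$ is determined by which maximal minors have least valuation once each column $l\leq n$ is divided by $t^{x_l}$. For $x\in H\cap U$, also multiply each row $i\in\sigma$ by $t^{x_i}$, and set $t=0$. The resulting rows $e_i$ and $e_{n+1}+\sum_j\beta_je_j$ are linearly independent and do not depend on $x$. So one cell $P$ contains $C_\tau$, and the proof above gives $P=C_\tau$.
\end{remark}

\section{Triangulations and critical points}\label{section: critical}
We first fix the conventions on regular subdivisions. For a basis $\tau$ and $\omega\in\R^n$, let $\lambda_\tau(\omega)=A^T(A_\tau^T)^{-1}\omega_\tau$. This is the vector in $\row(A)$ that agrees with $\omega$ on $\tau$. The cells of $\Delta_\omega$ index the lower faces of the lifted configuration $\{(a_i,\omega_i)\}$. Thus $\tau$ is contained in a cell if and only if $\lambda_\tau(\omega)\leq\omega$, and it is a cell if and only if this inequality is strict outside $\tau$. In particular, the hypothesis of Theorem~\ref{theorem: critical} says that $\hat q(\tau)\geq w^{(\tau)}$, or equivalently that $\hat q(\tau)\in C_\tau$. The numbers $\vol_A(\tau)$ over the maximal cells of a triangulation add up to the normalized volume $\vol_A(Q_A)$.

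A statement holds for \emph{generic} $c$ if it holds whenever the vector $\gamma\in(\C^*)^n$ of constant terms of $c$ lies in some nonempty Zariski open set, which may depend on $A$ and $u$. A solution of $k$ equations in $k$ unknowns is \emph{simple} if the Jacobian matrix is invertible there. We use two classical facts.
\begin{itemize}
\item \emph{Hensel's lemma} \cite[Ch.~III, \S4]{Bourbaki}. Consider $k$ Laurent polynomial equations in $k$ unknowns over $\C[[t^{1/N}]]$. Each simple solution in $(\C^*)^k$ of the system at $t=0$ is the constant term of a simple solution over $\C[[t^{1/N}]]$.
\item \emph{The degree bound.} The intersection of $cX_A$ with an affine subspace has at most $\vol_A(Q_A)$ irreducible components. This is B\'ezout's inequality \cite[Example 8.4.2]{Fulton} for the closure of $cX_A$, which has degree $\vol_A(Q_A)$ \cite[Theorem 4.16]{Sturmfels}.
\end{itemize}
Note also that $\theta\mapsto(\theta^{a_1},\dots,\theta^{a_n})$ is an embedding of tori, because the $a_i$ generate $\Z^k$.

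\Critical*
\begin{proof}
Let $\tau$ be a maximal cell of $\Delta$ and put $q=\hat q(\tau)$. Since $q$ is a rational vector in $\row(A)$, we can rescale $\theta$ and parametrize $cX_A$ by $y_l=t^{q_l}c_l\theta^{a_l}$ for $l\in[n]$. The hypothesis and \eqref{eq: vertex} give $q_j=\val(b_j)$ for $j\in\tau$ and $q_i\geq q_j$ for $i\sim j$. We may therefore divide the $j$th equation in \eqref{eq: reduced} by $t^{q_j}$ and set $t=0$. This leaves the following system for $\theta\in(\C^*)^k$:
\begin{equation}\label{eq: initial}
z_j+\sum_{i\,:\,i\sim j,\ q_i=q_j}m_{ji}\,z_i=\beta_j\quad(j\in\tau),
\qquad\text{where}\quad z_l=\gamma_l\,\theta^{a_l}.
\end{equation}
By Hensel's lemma, each simple solution lifts to an isolated critical point with valuation $\hat q(\tau)$ and with vector of leading coefficients $z$.

Call $\gamma$ \emph{good} if one can choose $\vol_A(\tau)$ simple solutions of \eqref{eq: initial} for each maximal cell $\tau$ so that all the resulting vectors $z$ are distinct. For good $\gamma$ we obtain $\vol_A(Q_A)$ distinct isolated critical points with the stated valuations, and by the degree bound there are no other critical points. The set of good $\gamma$ is constructible, being the projection of a set defined by polynomial equations and inequations. It is open in the Euclidean topology by the implicit function theorem. If it is nonempty, it therefore contains a nonempty Zariski open set. It remains to find one good $\gamma$.

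Write $\Delta=\Delta_\omega$ and take $\gamma_l=s^{\omega_l}$ for a small real number $s>0$. For a maximal cell $\tau$, the vector $\omega'=\omega-\lambda_\tau(\omega)$ is zero on $\tau$ and positive elsewhere. Since $\lambda_\tau(\omega)\in\row(A)$, rescaling $\theta$ gives $z_l=s^{\omega'_l}\theta^{a_l}$. As $s\to0$, the system \eqref{eq: initial} then tends to
$$
\theta^{a_j}=\beta_j\quad(j\in\tau).
$$
This binomial system has $|\det(A_\tau)|=\vol_A(\tau)$ solutions. They are simple, as the Jacobian matrix is $\diag(\beta)A_\tau^T\diag(\theta)^{-1}$. So they persist for small $s$ and give $\vol_A(\tau)$ distinct vectors $z$. Each of these tends to a vector with support exactly $\tau$, so the vectors from different cells are distinct as well. Hence $\gamma$ is good for small $s$.
\end{proof}

\begin{example}[Two independent binary variables revisited]
In Example~\ref{example: square}, take $\Delta=\Delta_{e_1}$, with maximal cells $123$ and $234$. We have $\hat q(123)=(0,2,1,3)\geq w^{(123)}$ and $\hat q(234)=w^{(234)}=0$. Put $\rho=\gamma_1\gamma_4/(\gamma_2\gamma_3)$, so that $z_1z_4=\rho\,z_2z_3$. For $\rho\neq1$, the systems \eqref{eq: initial} and their solutions are
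\begin{align*}
\tau=123:&\quad z_1=z_2=z_3=1, & z&=(1,1,1,\rho),\\
\tau=234:&\quad z_2+z_1=z_3+z_1=1,\quad z_4-z_1=-1, & z&=\tfrac{1}{1-\rho}(-\rho,1,1,-1).
\end{align*}
These are the leading coefficients of the two critical points found in \cite[Example 2]{BDH}. On the path used in the proof we have $\rho=s$, and the limits of the two vectors have supports $123$ and $234$.
\end{example}

\end{document}
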